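# A short proof of network stability under max–min fair bandwidth sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson [*Ann. Appl. Probab.* **20** (2010) 1126–1176] proved that subcritical networks with a weighted max–min fair bandwidth sharing policy are stable when arrivals are renewal and service times have $2+\delta$ moments. We give a short proof that requires only finite means. The Lyapunov function is a sum over routes, corrected so that its main part does not change in mean at an arrival. Its drift is then bounded by a deterministic computation, without fluid limits, smoothing or exceptional sets. The same computation gives stability for the weighted $\alpha$-fair policies.

## 1. Introduction

In the connection level model of Massoulié and Roberts [11], documents are transferred along routes that compete for the bandwidth of a set of links. The basic question is whether a fair division of bandwidth keeps the network stable whenever the load on each link is below its capacity.

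For exponential interarrival and service times, this was settled by de Veciana, Lee and Konstantopoulos [6] and by Bonald and Massoulié [1]. Massoulié [10] treated proportional fairness with phase type service times. For general distributions, Bramson [3] proved stability of the weighted max–min fair policies, assuming $2+\delta$ moments for the service times. His Lyapunov function contains a weighted supremum of smoothed densities of residual service times, and its analysis occupies most of a fifty-page paper. We know of no other proof of his theorem.

For $\alpha$-fair policies, Gromoll and Williams [8] obtained a fluid model. Paganini, Tang, Ferragut and Andrew [14] found a Lyapunov function for that model, and Fu and Williams [7] removed the smoothness assumptions from their argument. The passage in [14] from the fluid model to the stochastic network requires light tails.

Here we show that the function of [14], taken with a large exponent, also suits max–min fairness, and that after a correction it can be applied directly to the stochastic network. This gives a short proof of Bramson's theorem and removes its moment condition.

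### Description of the model

The model is that of [3]. There are finite sets $\mathcal R$ of routes and $\mathcal L$ of links. Documents arrive at route $r$ according to a delayed renewal process, whose delay is part of the initial state. The later interarrival times are copies of a positive random variable $\xi_r$ with mean $1/\nu_r<\infty$. The service times are copies of a positive random variable $\eta_r$ with distribution function $H_r$ and mean $m_r<\infty$. All of these variables are independent.

Let $z_r$ be the number of documents on route $r$. A *policy* assigns to each vector $z=(z_r)$ the rate $\lambda_r$ at which every document on route $r$ is served. It must be *feasible*, meaning that the total rates $\Lambda_r=\lambda_rz_r$ satisfy

$$\sum_r A_{l,r}\Lambda_r\le c_l\qquad\text{for all } l\in\mathcal L. \tag{1.1}$$

Here $c_l>0$ and $A_{l,r}\ge0$, and each route has $A_{l,r}>0$ for some $l$. With $\rho_r=\nu_rm_r$, the network is *subcritical* if

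$$\sum_r A_{l,r}\rho_r< c_l\qquad\text{for all } l\in\mathcal L. \tag{1.2}$$

Given weights $w_r>0$, a policy is *weighted max–min fair* (WMMF) if, for each $z\ne0$, it maximizes

$$\min\{\lambda_r/w_r: z_r>0\} \tag{1.3}$$

subject to (1.1). Any choice among the maximizers is allowed.

A state $x$ lists, for each route, the residual interarrival time $u_r>0$ and the residual service times $s_{r,1}\ge\dots\ge s_{r,z_r}>0$. We write $S$ for the state space and $X(\cdot)$ for the resulting Markov process. *Stability* means positive Harris recurrence of $X(\cdot)$. We set

$$|x|=\sum_r\Big(z_r+u_r+\sum_i s_{r,i}\Big),\qquad B_n=\{x:|x|\le n\}. \tag{1.4}$$

### Main results

The first result is a drift inequality for the function $\|\cdot\|$ defined in (3.8). As in [3], we call this function a norm. It satisfies $\|x\|\ge|x|$ and is bounded on each $B_n$.

**Theorem 1.1.** *Consider a subcritical network with a WMMF policy, whose interarrival and service times have finite means. For every $T>0$ and $M>0$, there is an $L$ such that*

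$$E_x[\|X(T)\|]\le(\|x\|\vee L)-M\qquad\text{for all }x\in S. \tag{1.5}$$

Stability follows under the usual irreducibility hypothesis, which is phrased in terms of petite sets (see Section 2).

**Theorem 1.2.** *If, in addition, $B_n$ is petite for each $n>0$, then $X(\cdot)$ is positive Harris recurrent.*

This hypothesis holds when, for each $r$,

$$P(\xi_r>s)>0\quad\text{for all }s, \tag{1.6}$$

$$\text{some convolution power of the law of $\xi_r$ has a nonzero absolutely continuous part.} \tag{1.7}$$

**Corollary 1.1.** *A network as in Theorem 1.1 that satisfies (1.6) and (1.7) is stable.*

Theorem 1.2 and Corollary 1.1 contain the results with the same numbers in [3]; the two petiteness hypotheses are compared in Section 2. Theorem 1.1 of [3] is the inequality (1.5) for the norm constructed there, with $T=N^3$ and $M=\varepsilon_1N^2$ for a large $N$. We replace that norm rather than estimate it, and this is the source of the simplification.

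### Outline of the paper and main ideas

Section 2 deduces Theorem 1.2 and its corollary from Theorem 1.1. Section 3 defines the norm and reduces Theorem 1.1 to two bounds, one at arrivals and one between them. These are proved in Sections 4 and 5. Section 6, which is not needed for the main results, treats $\alpha$-fair policies.

The norm has three ingredients.

The first is $V_r=\int q_r(s)^{p+1}g_r(s)\,ds$, where $q_r(s)$ counts the documents on route $r$ with residual service time above $s$, and $g_r$ is a bounded weight built from $H_r$. This is, up to normalization, the function of [14] and [7], where $p=\alpha$. The main terms in Lemma 5.1 are handled as in their fluid computation. Under a WMMF policy, the most congested route is served faster than work arrives there, a fact that also underlies Section 9 of [3]. When $p$ is large, that route outweighs all the others. So a sum can take the place of a supremum.

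The second ingredient deals with renewal arrivals. We add to $V_r$ a multiple of its expected jump, with a coefficient depending on the truncated residual interarrival time. The cost of an arrival is thereby paid gradually in advance, and the jumps have mean zero. This device comes from the work of Miyazawa [13] and Braverman, Dai and Miyazawa [4] on stationary distributions; see also [9].

The third is a superlinear function of each residual time, which provides drift when there are few documents but some residual time is long. Such a function is used in [3] for the interarrival times.

### Notation

We set $\bar H_r=1-H_r$, $|z|=\sum_rz_r$ and $a^+=a\vee0$. Integrals without limits are over $(0,\infty)$. The letter $C$ denotes finite constants that do not depend on the state and may change from line to line.

## 2. Markov process background

### Construction of the Markov process

Between arrivals and departures, each $u_r$ decreases at rate $1$ and each $s_{r,i}$ at rate $\lambda_r$. A document departs when its residual service time reaches $0$. When $u_r$ reaches $0$, a document joins route $r$ and $u_r$ is reset to the next interarrival time. Simultaneous events are processed one at a time, departures first. Almost surely, only finitely many events occur in bounded time. We write $t_{r,k}$ for the time of the $k$th arrival at route $r$.

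We use the topology of [3]. List all documents by increasing residual service time, breaking ties by route, as pairs $(r_i,s_i)$ with $r_i\in\{1,\dots,|\mathcal R|\}$. Pad the list with $(0,0)$, and set

$$d(x,x')=\sum_i\big((|r_i-r_i'|+|s_i-s_i'|)\wedge1\big)+\sum_r|u_r-u_r'|.$$

Then $S$ is separable and locally compact, and $X(\cdot)$ is a piecewise-deterministic Borel right process. For this standard construction, see [2, Chapter 4] and [5]. If $d(x,x')<1$, then $|x|$ and $|x'|$ differ by at most $d(x,x')$. Hence each $B_n$ is closed.

There are constants $c^*<\infty$ and $c_*>0$ with

$$\Lambda_r\le c^*\ \text{ for all } r,\qquad \sum_r\Lambda_r\ge c_*\ \text{ when } z\ne0. \tag{2.1}$$

The first bound follows from (1.1). The second holds because some link is saturated; otherwise all rates could be increased.

### Recurrence

A nonempty measurable set $B$ is *petite* if there are a probability measure $a$ on $(0,\infty)$ and a nonzero measure $\varphi$ on $S$ such that

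$$\int P_x(X(t)\in\cdot\,)\,a(dt)\ge\varphi(\cdot)\qquad\text{for all }x\in B.$$

This property passes to nonempty measurable subsets. Set $\tau_B(1)=\inf\{t\ge1:X(t)\in B\}$. We use the following general criterion of Meyn and Tweedie [12]; see also [2, Chapter 4].

**Theorem 2.1.** *Let $X(\cdot)$ be a Borel right process on a separable, locally compact metric space. Suppose that a closed petite set $B$ satisfies $P_x(\tau_B(1)<\infty)=1$ for all $x$, and $\sup_{x\in B}E_x[\tau_B(1)]<\infty$. Then $X(\cdot)$ is positive Harris recurrent.*

### Theorem 1.2 and its corollary

*Proof of Theorem 1.2.* Take $T=M=1$ in Theorem 1.1, and let $\tau$ be the first integer $k\ge1$ with $\|X(k)\|\le L$. By (1.5) and the Markov property, $\|X(k\wedge\tau)\|+k\wedge\tau$, $k\ge1$, is a supermartingale. Therefore

$$E_x[\tau]\le E_x[\|X(1)\|]+1\le\|x\|\vee L.$$

The right side is finite for all $x$ and bounded on $B_L$. Since $|X(\tau)|\le\|X(\tau)\|\le L$, we have $\tau_{B_L}(1)\le\tau$. So Theorem 2.1 applies with $B=B_L$. ∎

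The hypothesis in Theorem 1.2 of [3] is that the sublevel sets of the norm defined there are petite. That norm has the form

$$\sup_{r,s}a_r(s)z_r^*(s)+\sum_r\int\tilde a_r(s)z_r^*(s)\,ds+\frac1N\max_r\theta(u_r),\qquad z_r^*(s)=\sum_i\phi(s-s_{r,i}).$$

Here $\phi$ is a bounded density on $(0,\infty)$ with an exponential tail, $a_r$ is bounded, $\tilde a_r(s)\le C(1+s^2)$ and $\theta(u)\le u^2$. The norm is thus at most $C(1+n)^3$ on $B_n$. So each $B_n$ lies in one of its sublevel sets, and the hypothesis of [3] implies ours.

The corollary follows from a standard argument (compare [2, Proposition 4.7]), which we include for completeness.

*Proof of Corollary 1.1.* We show that $B_n$ is petite. By (1.7), a convolution power of the law of $\xi_r$ dominates a nonzero measure with a bounded density. The convolution square of this density is continuous and is positive on an interval. Its higher powers are therefore continuous and positive on arbitrarily long intervals.

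So there are $j_r$, $e_r\ge0$ and $\delta>0$ such that the law of a sum of $j_r-1$ copies of $\xi_r$ dominates $\delta$ times Lebesgue measure on $[e_r,e_r+n+1]$. For $x\in B_n$ we have $u_r\le n$. Hence the law of $t_{r,j_r}$ dominates $\delta$ times Lebesgue measure on $\Gamma_r=[e_r+n,e_r+n+1]$.

Choose $v$ with $H_r(v)>0$ for all $r$, and set

$$t_*=\max_re_r+n+2+\Big(n+v\sum_rj_r\Big)\Big/c_*.$$

Consider the event that, for every $r$, we have $t_{r,j_r}\in\Gamma_r$, the first $j_r$ arrivals have service times at most $v$, and the interarrival time $\zeta_r$ starting at $t_{r,j_r}$ exceeds $t_*$. On this event, (2.1) shows that the network is empty at time $t_*$. Its residual interarrival times are then $t_{r,j_r}+\zeta_r-t_*$.

By independence, $P_x(X(t_*)\in\cdot\,)$ dominates the image, under this map, of

$$\bigotimes_r\Big(\delta H_r(v)\,\mathrm{Leb}|_{\Gamma_r}\otimes P(\xi_r\in\cdot\,,\ \xi_r>t_*)\Big).$$

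This measure is nonzero by (1.6), and it does not depend on $x\in B_n$. ∎

## 3. Summary of the proof of Theorem 1.1

### Definition of the norm

By (1.2), we can choose $\sigma_r>\rho_r$ and $\kappa>1$ with

$$\kappa\sum_rA_{l,r}\sigma_r\le c_l\qquad\text{for all }l. \tag{3.1}$$

By monotone convergence, we can then choose $K$ so large that, for all $r$,

$$\mu_r:=1/E[\xi_r\wedge K]\quad\text{satisfies}\quad\mu_rm_r<\sigma_r. \tag{3.2}$$

Finally, choose $p>0$ so large that

$$\kappa^{p+1}\min_r\sigma_r>\sum_r\sigma_r. \tag{3.3}$$

Set

$$b_r(s)=\sigma_r-\mu_r\int_0^s\bar H_r(s')\,ds',\qquad g_r(s)=b_r(s)^{-p}. \tag{3.4}$$

Since $b_r\ge\sigma_r-\mu_rm_r>0$, the function $g_r$ is bounded. With $q_r(s)=\#\{i:s_{r,i}>s\}$ and $h(n)=(n+1)^{p+1}-n^{p+1}$, define

$$V_r(x)=\int q_r(s)^{p+1}g_r(s)\,ds,\qquad J_r(x)=\int h(q_r(s))\,g_r(s)\bar H_r(s)\,ds. \tag{3.5}$$

A new document with service time $\eta_r$ raises $q_r(s)$ by $1$ for $s<\eta_r$. So $J_r$ is the expected increase of $V_r$ at an arrival. The function $h$ is increasing and $h(n)\le(p+1)(n+1)^p$. Since $m_r<\infty$, it follows that $J_r\le C(1+z_r)^p$.

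The corrected version of $V_r$ is

$$Q_r(x)=V_r(x)+\big(1-\mu_r(u_r\wedge K)\big)J_r(x). \tag{3.6}$$

It is bounded below on $S$, because

$$Q_r\ge\int\big[q_r^{p+1}-\mu_rKh(q_r)\big]g_r\bar H_r\,ds$$

and $n^{p+1}-\mu_rKh(n)$ is bounded below for $n\ge0$.

Next, choose $0<v_k\uparrow\infty$ such that $E[(\xi_r-v_k)^++(\eta_r-v_k)^+]\le2^{-k}$ for all $r$, and set

$$\psi(s)=1+s+\sum_{k\ge1}(s-v_k)^+,\qquad W(x)=\sum_r\Big(\psi(u_r)+\sum_i\psi(s_{r,i})\Big). \tag{3.7}$$

Then $E[\psi(\xi_r)]$ and $E[\psi(\eta_r)]$ are finite. The left derivative $\psi'(s)$ is positive and tends to infinity with $s$.

The norm is

$$\|x\|=C_0+\sum_rw_r^pQ_r(x)+W(x), \tag{3.8}$$

where $C_0$ is chosen so that $C_0+\sum_rw_r^pQ_r\ge0$. We have $\|x\|\ge W(x)\ge|x|$, and each term in (3.8) is bounded on each $B_n$.

### Bounds at and between arrivals

For a function $F$ of the state, let $\dot F(x)$ be the right derivative of $F(X(t))$ at $t=0$ when $X(0)=x$. Set

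$$G(x)=\sum_rw_r^p\dot Q_r(x)+\dot W(x).$$

Formula (5.2) below shows that these derivatives exist and that $\|X(t)\|$ is Lipschitz between consecutive events.

A document whose residual service time has reached $0$ contributes nothing to $Q_r$ and contributes $\psi(0)=1$ to $W$. So each departure lowers the norm by exactly $1$. Let $D(T)$ be the number of departures in $(0,T]$, and let $I(T)$ be the sum of the jumps of the norm caused by arrivals in $(0,T]$. Then

$$\|X(T)\|-\|x\|=I(T)+\int_0^TG(X(t))\,dt-D(T). \tag{3.9}$$

**Proposition 3.1.** *For each $T$ and $x$, $I(T)$ is integrable, and $E_x[I(T)]\le C_T$ for a constant $C_T>0$ that does not depend on $x$.*

**Proposition 3.2.** *The function $G$ is bounded above, and $G(x)\to-\infty$ as $|x|\to\infty$.*

### Derivation of (1.5) from Propositions 3.1 and 3.2

Let $C_1\ge0$ be an upper bound for $G$, and set $M'=M+C_T$. Choose $n$ so that $G\le-M'/T$ outside $B_n$.

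Arrivals increase $|X(t)|$, and each departure lowers it by $1$. Between events, it decreases at rate at most $C_2=|\mathcal R|(1+c^*)$. Hence

$$|X(t)|\ge|x|-C_2T-D(T)\qquad\text{for }t\le T. \tag{3.10}$$

Suppose that $|x|>n':=n+(C_1+C_2)T+M'$. We claim that, on every path,

$$\int_0^TG(X(t))\,dt-D(T)\le-M'. \tag{3.11}$$

If $D(T)\ge C_1T+M'$, this follows from $G\le C_1$. Otherwise, (3.10) shows that $X(\cdot)$ stays outside $B_n$ on $[0,T]$, and (3.11) follows from the choice of $n$.

Taking expectations in (3.9) now gives $E_x[\|X(T)\|]\le\|x\|-M$ for $|x|>n'$. For $|x|\le n'$, (3.9) gives $E_x[\|X(T)\|]\le L-M$, where

$$L=\sup_{x'\in B_{n'}}\|x'\|+C_1T+M'.$$

Together, these two bounds give (1.5). ∎

## 4. Upper bounds on $E_x[I(T)]$

*Proof of Proposition 3.1.* Set $\beta_r=E[e^{-\xi_r}]<1$. By Markov's inequality,

$$P_x(t_{r,k}\le T)\le e^T\beta_r^{k-1}\qquad\text{for all }x. \tag{4.1}$$

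Consider the $k$th arrival at route $r$. Let $\eta$ be its service time and $\xi$ the interarrival time that it starts. These are independent of each other and of the $\sigma$-algebra $\mathcal G$ generated by $t_{r,k}$ and the configuration just before this arrival. Among the terms of (3.8), the arrival changes only $Q_r$ and $W$.

Write $V_r^-,J_r^-$ and $V_r^+,J_r^+$ for the values just before and just after the arrival. Just before it, $u_r=0$, and so $Q_r=V_r^-+J_r^-$. The jump of $Q_r$ is therefore

$$\Delta_{r,k}=(V_r^+-V_r^--J_r^-)+\big(1-\mu_r(\xi\wedge K)\big)J_r^+. \tag{4.2}$$

Given $\mathcal G$, the first term has mean zero by the definition of $J_r$. The second has mean zero by (3.2), since $J_r^+$ does not involve $\xi$.

The route holds at most $z_r+k$ documents after the arrival, where $z_r$ is the initial number. So

$$E_x\big[\,|\Delta_{r,k}|\,\big|\,\mathcal G\big]\le2J_r^-+2E_x[J_r^+\mid\mathcal G]\le C(1+z_r+k)^p.$$

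By (4.1), the series $\sum_k\Delta_{r,k}1\{t_{r,k}\le T\}$ converges absolutely in $L^1$. Its mean is therefore zero.

The jump of $W$ is $\psi(\xi)+\psi(\eta)-1$, which is positive and independent of $\mathcal G$. Summing over $k$ and $r$, and using (4.1) again, we obtain

$$E_x[I(T)]\le\sum_r\frac{e^T}{1-\beta_r}\,E[\psi(\xi_r)+\psi(\eta_r)]=:C_T.\qquad∎$$

## 5. Upper bounds on $G(x)$

This section is deterministic. We first bound $\dot Q_r$ for a single route, and then use the policy to sum over routes.

### Bounds for a single route

The first lemma holds for every feasible policy and every $p>0$.

**Lemma 5.1.** *For all $x$ and $r$, and all $\ell>0$ with $\ell z_r\le\Lambda_r$,*

$$\dot Q_r(x)\le\frac{\sigma_r}{\ell^{\,p}}\bigg[1-\Big(\frac{\ell z_r}{\sigma_r}\Big)^{p+1}\bigg]+C(1+z_r)^{(p-1)^+}, \tag{5.1}$$

*where $C$ does not depend on $x$ or $\ell$.*

*Proof.* We drop the subscript $r$, and set $f=q/b$ and $\mathcal E=(1+z)^{(p-1)^+}$.

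For $1\le i\le z$, we have $q(s)\ge i$ exactly when $s<s_i$. So, for any $F$ with $F(0)=0$ and any bounded measurable $\chi$,

$$\int F(q(s))\chi(s)\,ds=\sum_{i=1}^z\big[F(i)-F(i-1)\big]\int_0^{s_i}\chi(s)\,ds. \tag{5.2}$$

All of the $s_i$ decrease at the same rate $\lambda$, so their order is preserved. If $\chi$ has left limits, the right derivative of (5.2) in time is thus $-\lambda\sum_i[F(i)-F(i-1)]\chi(s_i-)$.

Apply this first with $F(n)=n^{p+1}$ and $\chi=g$. Since $\lambda\ge\ell$ unless the sum is empty,

$$\dot V\le-\ell\sum_{i=1}^z\big[i^{p+1}-(i-1)^{p+1}\big]g(s_i).$$

By (3.4), $g(s_i)=\sigma^{-p}+\int_0^{s_i}g'(s)\,ds$, with $g'=p\,b^{-p-1}\mu\bar H$. Using (5.2) with $\chi=g'$, we get

$$\dot V\le-\ell z^{p+1}\sigma^{-p}-p\ell\int f^{p+1}\mu\bar H\,ds. \tag{5.3}$$

Next take $F=h-1$ and $\chi=g\bar H$, for which (5.2) differs from $J$ by a constant. If $z=0$, then $\dot J=0$. If $z\ge1$, then $\lambda\le c^*/z$. Since $h$ is increasing,

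$$|\dot J|\le\lambda h(z)\sup_sg(s)\le Cz^{p-1}\le C\mathcal E.$$

The coefficient of $J$ in (3.6) is bounded, and it increases at rate at most $\mu$. Therefore

$$\dot Q\le\dot V+\mu J+C\mathcal E. \tag{5.4}$$

For $0\le n\le z$, we have $h(n)\le(p+1)(n+1)^p\le(p+1)n^p+C\mathcal E$. Since $q^pg=f^p$ and $g\bar H$ is integrable,

$$\mu J\le(p+1)\int f^p\mu\bar H\,ds+C\mathcal E. \tag{5.5}$$

Combining (5.3)–(5.5) gives

$$\dot Q\le-\ell z^{p+1}\sigma^{-p}+\int\big[(p+1)f^p-p\ell f^{p+1}\big]\mu\bar H\,ds+C\mathcal E.$$

As a function of $f\ge0$, the expression in brackets is largest at $f=1/\ell$, where it equals $\ell^{-p}$. Also, $\int\mu\bar H\,ds=\mu m\le\sigma$. This proves (5.1). ∎

### Summation over routes

**Lemma 5.2.** *Under a WMMF policy, $\lambda_r>0$ on every nonempty route, and there is an $\varepsilon>0$ such that*

$$\sum_rw_r^p\dot Q_r(x)\le C-\varepsilon|z|^p\qquad\text{for all }x. \tag{5.6}$$

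*Proof.* When $z=0$, use (5.1) with $\ell=1$. When $z\ne0$, set

$$y=\max_r\frac{w_rz_r}{\sigma_r},\qquad\ell_r=\frac{\kappa w_r}{y}.$$

Then $\ell_rz_r\le\kappa\sigma_r$ for all $r$, with equality on a route attaining the maximum. By (3.1), serving each document on route $r$ at rate $\ell_r$ is feasible. This allocation gives (1.3) the value $\kappa/y$. The WMMF policy does at least as well, and so $\lambda_r\ge\ell_r>0$ on every nonempty route.

We may therefore apply (5.1) with $\ell=\ell_r$. Since $w_r/\ell_r=y/\kappa$,

$$\begin{aligned}\sum_rw_r^p\dot Q_r&\le\Big(\frac y\kappa\Big)^p\sum_r\sigma_r\bigg[1-\Big(\frac{\ell_rz_r}{\sigma_r}\Big)^{p+1}\bigg]+C(1+|z|)^{(p-1)^+}\\&\le\Big(\frac y\kappa\Big)^p\Big(\sum_r\sigma_r-\kappa^{p+1}\min_r\sigma_r\Big)+C(1+|z|)^{(p-1)^+}.\end{aligned}$$

The coefficient of $y^p$ is negative by (3.3), and $y$ is at least a positive multiple of $|z|$. Since $(p-1)^+<p$, (5.6) follows. ∎

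*Proof of Proposition 3.2.* By (5.6) and (3.7),

$$G(x)\le C-\varepsilon|z|^p-\sum_r\psi'(u_r)-\sum_r\sum_i\lambda_r\psi'(s_{r,i}). \tag{5.7}$$

In particular, $G$ is bounded above.

Fix $M>0$, and consider the states with $G(x)\ge-M$. Each term subtracted in (5.7) is then at most $C+M$. So $z$ ranges over a finite set, and hence the rates $\lambda_r$ on nonempty routes are bounded away from $0$. Since $\psi'(s)\to\infty$, all of the $u_r$ and $s_{r,i}$ are bounded as well. Thus $|x|$ is bounded on $\{G\ge-M\}$, as required. ∎

This completes the proof of Theorem 1.1.

## 6. Conclusion: Weighted $\alpha$-fair policies

Let $\alpha\in(0,\infty)$, and let $\mathcal R'$ be the set of nonempty routes. The *weighted $\alpha$-fair* policy maximizes

$$\sum_{r\in\mathcal R'}w_rz_r^\alpha\frac{\Lambda_r^{1-\alpha}}{1-\alpha}$$

subject to (1.1), with $\log\Lambda_r$ in place of the fraction when $\alpha=1$. Its stability for general distributions is described as an open problem in [8] and [7], and we know of no earlier solution. Only Lemma 5.2 needs to be replaced. For this we use the optimality inequality of Bonald and Massoulié [1], as was done for the fluid model in [14].

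**Theorem 6.1.** *Theorems 1.1 and 1.2 and Corollary 1.1 hold for weighted $\alpha$-fair policies. In the norm, one takes $p=\alpha$ instead of requiring (3.3), and replaces the coefficients $w_r^p$ by $w_r$.*

*Proof.* Apart from feasibility, the policy entered the preceding proofs only through the second bound in (2.1) and Lemma 5.2. Condition (3.3) was used only in that lemma.

The objective is strictly increasing in each $\Lambda_r$, so some link is saturated and (2.1) holds. Its partial derivative in $\Lambda_r$ is $w_r\lambda_r^{-\alpha}$, which tends to infinity as $\Lambda_r\downarrow0$. Hence $\lambda_r>0$ on $\mathcal R'$.

It remains to prove the analog of (5.6). By (3.1), the total rates $(\kappa\sigma_r)_{r\in\mathcal R'}$ are feasible. The derivative of the objective at its maximizer, in the direction of this point, is nonpositive:

$$\sum_{r\in\mathcal R'}w_r\lambda_r^{-\alpha}(\kappa\sigma_r-\Lambda_r)\le0. \tag{6.1}$$

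Apply (5.1) with $\ell=\lambda_r$ on $\mathcal R'$ and with $\ell=1$ elsewhere. Using $1-t^{\alpha+1}\le(\alpha+1)(1-t)$ for $t\ge0$, and then (6.1), we obtain

$$\begin{aligned}\sum_rw_r\dot Q_r&\le(\alpha+1)\sum_{r\in\mathcal R'}w_r\lambda_r^{-\alpha}(\sigma_r-\Lambda_r)+C(1+|z|)^{(\alpha-1)^+}\\&\le-(\alpha+1)(\kappa-1)\sum_{r\in\mathcal R'}w_r\sigma_r\lambda_r^{-\alpha}+C(1+|z|)^{(\alpha-1)^+}.\end{aligned}$$

Since $1/\lambda_r\ge z_r/c^*$, the right side is at most $C-\varepsilon|z|^\alpha$ for some $\varepsilon>0$. ∎
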